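\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\fA}{\mathfrak A}
\newcommand{\cO}{\mathcal O}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\operatorname{gr}}

\title{Hopf and Poisson Structures on Quasi-shuffle Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-shuffle product, quantum shuffle product, Hopf algebra,
free Poisson algebra, quasi-symmetric functions, peak algebra}
\subjclass[2020]{Primary 16T05, 17B63, 16S80; Secondary 05E05}

\begin{document}

\begin{abstract}
Hoffman deformed the quasi-shuffle product to a product $*_q$, and made the
resulting algebra a Hopf algebra with primitive letters when $q$ is not a root
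of unity. He asked for such a structure for all $q$. We answer this question.
If the degrees of the letters have greatest common divisor 1 and $q\ne1$ is a
root of unity, the algebra has no Hopf algebra structure at all. At every other
value of $q$, including $q=1$, Hoffman's generic coproduct is regular. The
reason for regularity at $q=1$ is that every quasi-shuffle algebra is the free
Poisson algebra on its letters, for the bracket induced by $*_q$. In
particular, under the bracket $\{x_m,x_n\}=x_mx_n$ ($m<n$), the power sums
freely generate the quasi-symmetric functions, and the odd power sums freely
generate the peak algebra. A similar statement holds for the Euler algebra.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic 0 and a nonempty set $A$ of letters. Each
letter $a$ has a positive integer degree $|a|$, and each degree occurs finitely
often. Suppose $A\cup\{0\}$ has a commutative and associative operation
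$\diamond$, with $a\diamond0=0$ for all $a$, such that $|a\diamond b|=|a|+|b|$
whenever $a\diamond b\ne0$. Let $\fA$ be the graded vector space whose basis is
the set of words in $A$. For $q\in k$, Hoffman \cite[\S5]{H} defined an
associative product $*_q$ on $\fA$, with the empty word as unit, by the rule
\begin{equation}\label{rec}
au*_qbv=a(u*_qbv)+q^{|au||b|}\,b(au*_qv)+q^{|u||b|}\,(a\diamond b)(u*_qv)
\end{equation}
for letters $a,b$ and words $u,v$. (He writes $[a,b]$ for $a\diamond b$; we
keep square brackets for commutators.) The product $*=*_1$ is the commutative
quasi-shuffle product. Special cases of $*_q$ are the quantum shuffle product
of \cite{DKKT} and the product of quantum quasi-symmetric functions \cite{TU}.
Dividing all degrees by their greatest common divisor $d$ only replaces $q$ by
$q^{d^2}$, so we assume $d=1$.

When $q$ is not a root of unity, $(\fA,*_q)$ is the free associative algebra on
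$A$. It then has a unique Hopf algebra structure $\Delta_q$ in which the
letters are primitive \cite[Theorems 5.4 and 5.5]{H}. At $q=1$,
deconcatenation is a coproduct with primitive letters. At the end of
\cite[\S5]{H}, Hoffman asks for such a structure for all $q$. We prove
(Theorem \ref{main}) that
\begin{quote}
\emph{$(\fA,*_q)$ admits a Hopf algebra structure if and only if $q=1$ or $q$
is not a root of unity.}
\end{quote}
Moreover, the coefficients of $\Delta_q$ are rational functions of $q$ whose
poles are exactly the excluded values. So a single family supplies a Hopf
algebra structure whenever there is one.

It is not evident that this family has a value at $q=1$, since the letters do
not in general generate $(\fA,*)$. We deduce it from a structure theorem. The
first-order term of $*_q$ at $q=1$ is a Poisson bracket, and (Theorem
\ref{free})
\begin{quote}
\emph{$(\fA,*)$ with this bracket is the free Poisson algebra on $A$.}
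\end{quote}
It was known that $(\fA,*)$ is a polynomial algebra on the Lyndon words
\cite{Ra}, \cite[Theorem 2.6]{H}. Our theorem gives a space of polynomial
generators that is a free Lie algebra and does not depend on an ordering of
$A$. For quasi-symmetric functions it says that the power sums are free
generators, just as they are for symmetric functions, once the bracket is
allowed as an operation.

In \S2 we recall Varchenko's determinant and define the generic coproduct. In
\S3 we prove the structure theorem by computing the order of vanishing of this
determinant, and in \S4 we obtain the coproduct at $q=1$. Roots of unity are
treated in \S5, and examples in \S6.

The results for $q=1$ have close antecedents when $\diamond$ is zero. The
generic coproduct for that case is studied in \cite{DKKT}. Denham and Hanlon
\cite{DH} determined the powers of $q-1$ in the Smith normal form of the
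one-parameter Varchenko matrix. The bracket induced on the indecomposables of
the shuffle algebra is a form of the bracket of Frost, Mafra and Mason
\cite{FMM}, who show that it is free for generic parameters; related
determinants go back to Schechtman and Varchenko \cite{SV}. Dividing
commutators by $q-1$ is a standard device in the theory of quantum groups
\cite{DP}. Our results concern the algebras only. They do not decide the
deeper question of whether the shuffle and quasi-shuffle products account for
all relations among multiple zeta values \cite{IKZ}.

\section{The generic coproduct}

Let $t$ be an indeterminate. Rule \eqref{rec} defines a product $*_t$ on
$\fA[t]=k[t]\otimes\fA$, which is associative by \cite[Theorem 5.1]{H}. We
need a closed form for it. Given words $u=a_1\cdots a_m$ and $v=b_1\cdots b_n$,
a \emph{merge} is a pair of strictly increasing maps
\[
\alpha:\{1,\dots,m\}\to\{1,\dots,l\},\qquad
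\beta:\{1,\dots,n\}\to\{1,\dots,l\},
\]
for some $l$, whose images together cover $\{1,\dots,l\}$. Let
$w(\alpha,\beta)$ be the word whose $p$th letter is the $\diamond$-product of
the letters sent to $p$; it is 0 if one of these products is 0.

\begin{lemma}
For words $u$ and $v$ as above,
\begin{equation}\label{merge}
u*_tv=\sum_{(\alpha,\beta)}t^{\sum_{\alpha(i)>\beta(j)}|a_i||b_j|}\,
w(\alpha,\beta).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $u$ and $v$ are nonempty. A merge sends to position 1 either $a_1$
alone, or $b_1$ alone, or both. The pairs $(i,j)$ involving this position
contribute $0$, $|u||b_1|$, or $(|u|-|a_1|)|b_1|$ to the exponent,
respectively. So the right-hand side of \eqref{merge} satisfies \eqref{rec}.
\end{proof}

Let $\Phi_t$ be the homomorphism from $\fA[t]$ with the concatenation product
to $(\fA[t],*_t)$ that fixes the letters. Iterating \eqref{merge} gives
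\begin{equation}\label{letters}
\Phi_t(b_1\cdots b_n)=
\sum_\gamma t^{\sum_{i<j,\ \gamma(i)>\gamma(j)}|b_i||b_j|}\,w(\gamma).
\end{equation}
Here $\gamma$ runs over all surjections $\{1,\dots,n\}\to\{1,\dots,l\}$, and
$w(\gamma)$ is formed in the same way as $w(\alpha,\beta)$.

We shall twice use the following reduction. Given a word $b_1\cdots b_n$, take
distinct new letters $y_1,\dots,y_n$ with $|y_i|=|b_i|$, and put
$y_i\diamond y_j=0$ for all $i,j$. Let $V$ be the span of the $n!$ words in
which each $y_i$ occurs once. By \eqref{merge}, a product of words of lengths
$r$ and $s$ has terms of length at most $r+s$, and its terms of length $r+s$ do
not involve $\diamond$. Hence the substitution $y_i\mapsto b_i$ respects $*_t$
up to shorter words.

The next result is Varchenko's theorem \cite{V} for the braid arrangement; see
\cite{DKKT} and \cite[Lemma 5.3]{H}.

\begin{theorem}\label{var}
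For $S\subset\{1,\dots,n\}$, let $e(S)$ be the sum of $|y_i||y_j|$ over the
pairs $i<j$ in $S$. Then the determinant of $\Phi_t$ on $V[t]$ is
\[
D(t)=\prod_{\#S\ge2}\bigl(1-t^{2e(S)}\bigr)^{(\#S-2)!\,(n-\#S+1)!}.
\]
\end{theorem}

Suppose $q$ lies in an extension field of $k$ and is not a root of unity. Then
$D(q)\ne0$, so every word is in the image of $\Phi_q$ modulo shorter words. By
induction on length $\Phi_q$ is surjective, and it is bijective because $\fA$
is finite-dimensional in each degree. This is \cite[Theorem 5.4]{H}.

In particular $\Phi_t$ is invertible over $k(t)$. Let $\delta$ be the
coproduct of the concatenation algebra for which the letters are primitive,
and set
\[
\Delta_t=(\Phi_t\otimes\Phi_t)\circ\delta\circ\Phi_t^{-1}.
\]
We call $\Delta_t$ \emph{regular} at $q\in k$ if none of its coefficients in
the basis of words has a pole at $t=q$. In that case we write $\Delta_q$ for
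its value there.

\begin{proposition}\label{reg}
If $q$ is not a root of unity, then $\Delta_t$ is regular at $q$. Whenever
$\Delta_t$ is regular at $q$, $(\fA,*_q,\Delta_q)$ is a cocommutative graded
Hopf algebra in which the letters are primitive.
\end{proposition}

\begin{proof}
If $q$ is not a root of unity, the determinant of $\Phi_t$ in each degree is a
polynomial that does not vanish at $q$. This gives the first statement. For
the second, the bialgebra axioms, cocommutativity and primitivity of the
letters are identities between rational functions regular at $q$, so they hold
at $q$. A connected graded bialgebra has an antipode.
\end{proof}

\section{The Poisson structure}

Since $*_1$ is commutative, the formula
\[
\langle u,v\rangle=\frac{u*_tv-v*_tu}{t-1}
\]
defines an operation on $\fA[t]$. It is a Lie bracket, and a derivation of
$*_t$ in each argument. Its value $\{u,v\}$ at $t=1$ therefore makes $(\fA,*)$
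a Poisson algebra. By \eqref{merge},
\begin{equation}\label{bracket}
\{a_1\cdots a_m,\,b_1\cdots b_n\}=\sum_{(\alpha,\beta)}
\Bigl(\sum_{i,j}|a_i||b_j|\operatorname{sgn}\bigl(\alpha(i)-\beta(j)\bigr)\Bigr)
w(\alpha,\beta).
\end{equation}
For example, $\{a,b\}=|a||b|(ba-ab)$ for letters $a$ and $b$.

Let $L$ be the free Lie algebra on $A$, regarded as a subspace of the
concatenation algebra. Its symmetric algebra $S(L)$ is the free Poisson
algebra on $A$, so there is a unique Poisson homomorphism
\[
\Psi:S(L)\to(\fA,*,\{\cdot,\cdot\})
\]
fixing the letters. Likewise there is a unique Lie homomorphism
$\lambda:L\to(\fA[t],\langle\cdot,\cdot\rangle)$ fixing the letters. If
$\ell\in L$ is a combination of words of length $m$, then
\begin{equation}\label{lambda}
\Phi_t(\ell)=(t-1)^{m-1}\lambda(\ell)\qquad\text{and}\qquad
\lambda(\ell)|_{t=1}=\Psi(\ell),
\end{equation}
since a Lie monomial of length $m$ involves $m-1$ brackets.

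To show that $\Psi$ is bijective we work first in the space $V$ of \S2. Write
a permutation $\sigma$ of $\{1,\dots,n\}$ as a product of $c(\sigma)$ disjoint
cycles, fixed points included. Start each cycle with its least element, and
list the cycles so that their least elements decrease. To a cycle
$(i_1\,i_2\,\cdots\,i_m)$ attach the Lie monomial
$[\cdots[[y_{i_1},y_{i_2}],y_{i_3}],\dots,y_{i_m}]$. Let
$\ell_1,\dots,\ell_{c(\sigma)}$ be the monomials attached to the cycles of
$\sigma$, and let $P_\sigma\in V$ be their concatenation product.

\begin{lemma}\label{pbw}
The elements $P_\sigma$ are a basis of $V$.
\end{lemma}

\begin{proof}
In the monomial attached to $(i_1\,\cdots\,i_m)$, the only word beginning with
$y_{i_1}$ is $y_{i_1}\cdots y_{i_m}$, and its coefficient is 1. So the
lexicographically least word of $P_\sigma$ is obtained by erasing the
parentheses in $\sigma$. This word determines $\sigma$, because the cycles
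begin at its left-to-right minima. Hence the $n!$ elements $P_\sigma$ are
linearly independent.
\end{proof}

\begin{lemma}\label{order}
The order of vanishing of $D(t)$ at $t=1$ is $\sum_\sigma(n-c(\sigma))$.
\end{lemma}

\begin{proof}
Put $H_n=1+\frac12+\dots+\frac1n$. If $\#S\ge2$, then $e(S)$ is a positive
integer, so $1-t^{2e(S)}$ has a simple zero at 1. By Theorem \ref{var} the
order is
\[
\sum_{j=2}^n\binom nj(j-2)!\,(n-j+1)!
=n!\sum_{j=2}^n\Bigl(\frac n{j(j-1)}-\frac1j\Bigr)=n!\,(n-H_n).
\]
On the other hand, differentiating
$\sum_\sigma x^{c(\sigma)}=x(x+1)\cdots(x+n-1)$ at $x=1$ gives
$\sum_\sigma c(\sigma)=n!\,H_n$.
\end{proof}

\begin{theorem}\label{free}
$\Psi$ is an isomorphism. That is, $(\fA,*,\{\cdot,\cdot\})$ is the free
Poisson algebra on $A$.
\end{theorem}

\begin{proof}
Consider first the alphabet $y_1,\dots,y_n$, and put
\[
Q_\sigma(t)=\lambda(\ell_1)*_t\cdots*_t\lambda(\ell_{c(\sigma)})\in V[t].
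\]
By \eqref{lambda} we have $\Phi_t(P_\sigma)=(t-1)^{n-c(\sigma)}Q_\sigma(t)$,
and $Q_\sigma(1)$ is the $*$-product of the iterated Poisson brackets
$\Psi(\ell_i)$. By Lemma \ref{pbw}, the determinant of the vectors
$Q_\sigma(t)$ in the basis of words is a nonzero constant times
\[
D(t)\big/(t-1)^{\sum_\sigma(n-c(\sigma))}.
\]
By Lemma \ref{order} this does not vanish at $t=1$. So the $Q_\sigma(1)$ are a
basis of $V$, and $y_1\cdots y_n$ is a linear combination of them.

Now let $b_1\cdots b_n$ be any word in $A$, and take $|y_i|=|b_i|$. By
\eqref{merge} and \eqref{bracket}, the substitution $y_i\mapsto b_i$ respects
both the product and the bracket up to shorter words. Hence the same
combination of products of brackets, formed from the $b_i$, equals
$b_1\cdots b_n$ plus words of length less than $n$. By induction on length,
$\Psi$ is surjective.

Finally, $\Psi$ preserves degree. The concatenation algebra is the enveloping
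algebra of $L$, so by the Poincar\'e--Birkhoff--Witt theorem $S(L)$ and $\fA$
have the same finite dimension in each degree. Thus $\Psi$ is bijective.
\end{proof}

\section{The Hopf algebra structure at $q=1$}

Let $\cO\subset k(t)$ be the ring of functions regular at $t=1$, and put
$\fA_\cO=\cO\otimes\fA$. Choose an ordered basis of $L$ whose elements are
homogeneous in both degree and length.

\begin{theorem}\label{basis}
The products $\lambda(\ell_1)*_t\cdots*_t\lambda(\ell_r)$, where $r\ge0$ and
$\ell_1\le\dots\le\ell_r$ are basis elements, form an $\cO$-basis of
$\fA_\cO$. Consequently $(\fA_\cO,*_t)$ is the enveloping algebra of
$\cO\otimes L$ with the bracket $(t-1)[\cdot,\cdot]$.
\end{theorem}

\begin{proof}
By \eqref{lambda} and Theorem \ref{free}, the values of these products at
$t=1$ are a basis of $\fA$. So in each degree their matrix in the basis of
words is square, and its determinant is a unit of $\cO$. The second statement
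follows from the Poincar\'e--Birkhoff--Witt theorem and the identity
\[
\lambda(\ell)*_t\lambda(\ell')-\lambda(\ell')*_t\lambda(\ell)
=(t-1)\lambda([\ell,\ell']).\qedhere
\]
\end{proof}

We give $\fA\otimes\fA$ the usual Poisson bracket
\[
\{u\otimes v,u'\otimes v'\}=\{u,u'\}\otimes(v*v')+(u*u')\otimes\{v,v'\}.
\]
It is obtained from the commutator of $\fA_\cO\otimes_\cO\fA_\cO$ by dividing
by $t-1$ and setting $t=1$. Hence every $\cO$-algebra homomorphism
$\fA_\cO\to\fA_\cO\otimes_\cO\fA_\cO$ becomes a Poisson homomorphism at $t=1$.

\begin{theorem}\label{one}
$\Delta_t$ is regular at $1$. Its value $\Delta_1$ is the unique Poisson
homomorphism $\fA\to\fA\otimes\fA$ for which the letters are primitive, and
the space of primitives of $\Delta_1$ is $\Psi(L)$.
\end{theorem}

\begin{proof}
Elements of $L$ are primitive for $\delta$, so by \eqref{lambda} each
$\lambda(\ell)$ is primitive for $\Delta_t$. Therefore $\Delta_t$ has integer
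coefficients in the basis of Theorem \ref{basis}, and is regular at 1. We have
just seen that $\Delta_1$ is then a Poisson homomorphism, and it is unique by
Theorem \ref{free}. Under $\Psi$ it corresponds to the usual coproduct of
$S(L)$, whose space of primitives is $L$.
\end{proof}

The coproduct $\Delta_1$ is cocommutative, so in general it is not the
deconcatenation coproduct used at $q=1$ in \cite{H}. No other choice of family
would recover deconcatenation.

\begin{proposition}
If $A$ has at least two letters, no $\cO$-algebra homomorphism
$\fA_\cO\to\fA_\cO\otimes_\cO\fA_\cO$ reduces to deconcatenation at $t=1$.
\end{proposition}

\begin{proof}
Otherwise deconcatenation would be a Poisson homomorphism with primitive
letters, and so would equal $\Delta_1$. But it is not cocommutative on a word
$ab$ with $a\ne b$.
\end{proof}

\section{Roots of unity}

We begin with a property of Hopf algebras that depends only on the
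multiplication. In the following lemma, $\epsilon$ need not be the counit.

\begin{lemma}\label{obstruction}
Let $H$ be a $k$-algebra that admits a Hopf algebra structure. Suppose there
is an algebra homomorphism $\epsilon:H\to k$ whose kernel $I$ satisfies
$\bigcap_nI^n=0$. Then $H$ has no zero divisors. Moreover, for $x,y\in H$ and
$N\ge1$, the equation $x^Ny=yx^N$ implies $xy=yx$.
\end{lemma}

\begin{proof}
Let $\Delta'$, $\epsilon'$ and $S'$ be the coproduct, counit and antipode. The
map $\theta=(\epsilon\otimes\id)\Delta'$ is an algebra automorphism of $H$,
with inverse $(\epsilon S'\otimes\id)\Delta'$, and $\epsilon'\theta=\epsilon$.
So $\Delta=(\theta^{-1}\otimes\theta^{-1})\Delta'\theta$ is a bialgebra
structure on $H$ with counit $\epsilon$.

For $x\in I$ we have $\Delta(x)\in x\otimes1+1\otimes x+I\otimes I$. Hence
$\Delta(I^n)\subset\sum_iI^i\otimes I^{n-i}$, and
$\gr H=\bigoplus_nI^n/I^{n+1}$ is a connected graded bialgebra generated by
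primitive elements. By the Milnor--Moore theorem \cite{MM}, $\gr H$ is the
enveloping algebra $U(\mathfrak g)$ of its Lie algebra of primitives.

For nonzero $x\in H$, let $m$ be the greatest integer with $x\in I^m$, and let
$\bar x\in U(\mathfrak g)$ be the class of $x$ in $I^m/I^{m+1}$. Let $p$ be
the degree of $\bar x$ in the Poincar\'e--Birkhoff--Witt filtration, and let
$s(x)\ne0$ be its leading term in $S^p(\mathfrak g)$. Call $(m,p)$ the type of
$x$. Since $S(\mathfrak g)$ is a domain, a product of nonzero elements $x,y$ is
nonzero, its type is the sum of their types, and $s(xy)=s(x)s(y)$. This proves
the first statement.

Now suppose $z=xy-yx$ is nonzero. We have
\[
x^Ny-yx^N=\sum_{i=0}^{N-1}x^izx^{N-1-i}.
\]
All the summands have the same type, and since $S(\mathfrak g)$ is commutative
they all have leading term $s(x)^{N-1}s(z)$. As $Ns(x)^{N-1}s(z)\ne0$, their
sum is nonzero.
\end{proof}

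\begin{lemma}\label{power}
Let $a$ be a letter such that $\zeta=q^{|a|^2}$ is a root of unity of order
$N\ge2$. Let $c=a\diamond\cdots\diamond a$, with $N$ factors. Then the $N$th
power of $a$ in $(\fA,*_q)$ is $c$. If $c\ne0$, the word $ac$ commutes with $c$
but not with $a$.
\end{lemma}

\begin{proof}
Apply \eqref{letters} with $n=N$ and all $b_i=a$. The surjections $\gamma$
whose fibers have given sizes $i_1,\dots,i_l$ all give the same $w(\gamma)$.
By MacMahon's formula for inversions \cite[\S1.7]{St}, the sum of their
coefficients is the Gaussian multinomial coefficient
\[
\frac{(1-X)(1-X^2)\cdots(1-X^N)}{\prod_{j=1}^l(1-X)(1-X^2)\cdots(1-X^{i_j})}
\]
at $X=\zeta$. If $l\ge2$, the numerator vanishes at $\zeta$ and the denominator
does not. Only the term $l=1$ remains, and it is $c$.

Suppose $c\ne0$. Then $|c|=N|a|$, so $c\ne a$ and $q^{|c||a|}=q^{|c|^2}=1$. By
\eqref{merge}, both $c*_qac$ and $ac*_qc$ equal the commutative product
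$c*ac$. On the other hand, the word $aca$ has coefficient
$q^{|a|(|a|+|c|)}=\zeta$ in $a*_qac$, and coefficient 1 in $ac*_qa$.
\end{proof}

\begin{theorem}\label{main}
Suppose the degrees of the letters have greatest common divisor $1$. For
$q\in k$ the following are equivalent:
\begin{enumerate}
\item[(i)] $q=1$, or $q$ is not a root of unity;
\item[(ii)] $\Delta_t$ is regular at $q$;
\item[(iii)] $(\fA,*_q)$ has a Hopf algebra structure in which all letters are
primitive;
\item[(iv)] $(\fA,*_q)$ has a Hopf algebra structure, graded or not.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{reg} and Theorem \ref{one} show that (i) implies (ii) and
that (ii) implies (iii). Clearly (iii) implies (iv).

Suppose (iv) holds and $q\ne1$ is a root of unity. The integers $|a|^2$ have
greatest common divisor 1, so $q^{|a|^2}\ne1$ for some letter $a$. Take $N$
and $c$ as in Lemma \ref{power}. Let $\epsilon:\fA\to k$ give the coefficient
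of the empty word. The $n$th power of its kernel lies in degrees at least $n$,
so Lemma \ref{obstruction} applies. If $c=0$, then $a$ is nilpotent. If
$c\ne0$, then the word $ac$ commutes with the $N$th power of $a$ but not with
$a$. Either case contradicts Lemma \ref{obstruction}.
\end{proof}

\begin{remark}
The conclusions of Lemma \ref{obstruction} pass to subalgebras. So when (i)
fails, $(\fA,*_q)$ cannot even be embedded as a subalgebra in a connected
graded Hopf algebra.
\end{remark}

\section{Examples}

Let $x_1,x_2,\dots$ be commuting variables, and put
$E_m=x_m\,\partial/\partial x_m$. On power series of bounded degree, define a
Poisson bracket by
\begin{equation}\label{log}
\{f,g\}=\sum_{m<n}(E_mf\cdot E_ng-E_nf\cdot E_mg).
\end{equation}
Thus $\{x_m,x_n\}=x_mx_n$ for $m<n$.

\medskip\noindent\emph{Example 1.}
Take one letter $z_i$ in each degree $i\ge1$, with $z_i\diamond z_j=z_{i+j}$.
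The map
\[
\phi(z_{i_1}\cdots z_{i_l})=\sum_{n_1>\dots>n_l\ge1}
x_{n_1}^{i_1}\cdots x_{n_l}^{i_l}
\]
identifies $(\fA,*)$ with the algebra $\QSym$ of quasi-symmetric functions
\cite[\S6]{H}. It sends $z_i$ to the power sum $p_i$. By \eqref{log}, the
bracket of monomials $\prod_mx_m^{r_m}$ and $\prod_nx_n^{s_n}$ is their product
times $\sum_{m,n}r_ms_n\operatorname{sgn}(n-m)$. Later letters of a word
correspond to smaller subscripts, so comparison with \eqref{bracket} shows that
$\phi$ preserves brackets. Theorem \ref{free} now reads as follows.

\begin{theorem}\label{qsym}
$\QSym$ is the smallest algebra of power series that contains the symmetric
functions and is closed under \eqref{log}. It is the free Poisson algebra on
$p_1,p_2,\dots$.
\end{theorem}

For instance,
\[
\phi(z_iz_j)=\tfrac12(p_ip_j-p_{i+j})-\frac1{2ij}\{p_i,p_j\}.
\]
The polynomial generators in degree 4 are $p_4$, $\{p_1,p_3\}$ and
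\[
\{p_1,\{p_1,p_2\}\}=
2\phi(4z_2z_1z_1-6z_1z_2z_1+4z_1z_1z_2+4z_2z_2-z_3z_1-z_1z_3).
\]
By freeness, every algebra endomorphism of the symmetric functions, such as a
plethystic substitution, extends uniquely to a Poisson endomorphism of
$\QSym$, and these extensions respect composition. In the same way $\Delta_1$
is the unique Poisson extension of the usual coproduct of symmetric functions.
Setting $x_m=0$ for $m>n$, we also see that the quasi-symmetric polynomials in
$n$ variables are generated as a Poisson algebra by $p_1,\dots,p_n$.

\medskip\noindent\emph{Example 2.}
Let $\Pi\subset\QSym$ be Stembridge's peak algebra \cite{Ste}. Its dimension in
degree $n$ is the number of compositions of $n$ into odd parts. Aguiar,
Bergeron and Sottile \cite[\S\S5--6]{ABS} identify $\Pi$ with the odd
subalgebra of $\QSym$. In terms of variables, this says that $f\in\QSym$ lies
in $\Pi$ if and only if
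\begin{equation}\label{cancel}
f(x_1,\dots,x_{m-1},-y,y,x_{m+2},\dots)=f(x_1,\dots,x_{m-1},x_{m+2},\dots)
\end{equation}
for every $m\ge1$.

\begin{theorem}
$\Pi$ is closed under \eqref{log}, and is the free Poisson algebra on
$p_1,p_3,p_5,\dots$.
\end{theorem}

\begin{proof}
Let $f,g\in\Pi$, and make the substitution $x_m=-y$, $x_{m+1}=y$. Applying
$y\,\partial/\partial y$ to \eqref{cancel} shows that $E_mf+E_{m+1}f$ becomes
0, and the same holds for $g$. So in \eqref{log} the term for the pair
$(m,m+1)$ vanishes, and for each $n\ne m,m+1$ the two terms pairing $n$ with
$m$ and $m+1$ cancel. For such $n$ the operator $E_n$ commutes with the
substitution, so the remaining terms give $\{f,g\}$ in the remaining
variables. Hence $\{f,g\}\in\Pi$.

The odd power sums satisfy \eqref{cancel}, and by Theorem \ref{qsym} they
generate a free Poisson subalgebra of $\Pi$. Its dimension in degree $n$ is
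the number of words of degree $n$ in $z_1,z_3,z_5,\dots$, so it is all of
$\Pi$.
\end{proof}

\noindent\emph{Example 3.}
Let $k\subset\mathbf C$, and let $\omega$ be a primitive $r$th root of unity.
The Euler algebra $\mathfrak E_r$ has letters $z_{i,j}$ of degree $i$, for
$i\ge1$ and $j\in\mathbf Z/r\mathbf Z$, and $\diamond$ adds both subscripts. By
\cite[Theorem 7.4]{H}, the map
\[
z_{i_1,j_1}\cdots z_{i_l,j_l}\mapsto\sum_{n_1>\dots>n_l\ge1}
\omega^{j_1n_1+\dots+j_ln_l}\,x_{n_1}^{i_1}\cdots x_{n_l}^{i_l}
\]
embeds it in the power series. As in Example 1, this map carries
\eqref{bracket} to \eqref{log}. So $\mathfrak E_r$ is the free Poisson algebra
on the series $\sum_n\omega^{jn}x_n^i$. Putting $x_n=1/n$ for $n\le M$ and
$x_n=0$ for $n>M$ expresses each truncated Euler sum as a polynomial,
independent of $M$, in the values of iterated brackets of these series.

\end{document}
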